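\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\sect}[1]{\begin{center}{\large\bf #1}\end{center}}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf THE STRAIGHT-LINE PART OF THE BSC RELIABILITY FUNCTION
EXTENDS BEYOND THE LINEAR PROGRAMMING LIMIT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

For every crossover probability, the random coding exponent is shown to be
exact down to a rate strictly smaller than the limit of Delsarte's linear
programming method. The upper bound at all lower positive rates is also improved.

\sect{\S\;1. Introduction and main results}

The channel throughout is the binary symmetric channel (BSC) with crossover
probability $0<p<1/2$. Put $q=1-p$ and $Z=2\sqrt{pq}$. Rates, $\log$ and the
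entropy $h_2$ are binary, while the divergence $D(\cdot\|\cdot)$ is in nats.
For a code ${\cal C}\subseteq F^n=\{0,1\}^n$ with $M$ words, let $MB_u$ be the
number of ordered pairs of codewords at Hamming distance $u$. We normalize this
{\it spectrum} by that of a random code, and write
$$
\beta_u=\frac{2^nB_u}{M\binom nu},\qquad b_t(u)=\binom nu t^u(1-t)^{n-u}.
$$
If $P_e(R,n,p)$ is the least average error probability of a code with at least
$2^{nR}$ words, the {\it reliability function} is
$E(R,p)=\limsup_n n^{-1}\log(1/P_e(R,n,p))$. Set
$$
\tau(t)=\frac{1-\sqrt{1-2t}}2,\quad \omega_1=\frac Z{1+Z},\quad
R_{\rm crit}=1-h_2(\tau(\omega_1)),\quad R_{\rm min}=1-h_2(\omega_1),
$$
$$
E_\delta(R)=1-R-h_2(\delta)+\delta\log\frac1Z,\qquad
E_{\rm r}(R)=E_{\omega_1}(R)=1-\log(1+Z)-R .
$$
The function $E_\delta(R)$ is strictly increasing in $\delta\ge\omega_1$.

Random coding gives $E(R,p)\ge E_{\rm r}(R)$, with equality at $R_{\rm crit}$,
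where both sides equal $D(\tau(\omega_1)\|p)/\ln2$. Below $R_{\rm min}$ the
inequality is strict \cite{E,G}. Building on Litsyn's spectrum estimates
\cite{L}, Barg and McGregor \cite{BM} proved equality on an interval below
$R_{\rm crit}$ when $p$ is not too small; see also \cite{Bur06}. Let
$\delta_{LP}(R)$ be the second distance bound of \cite{MRRW}, and define
$R_2(p)<R_{\rm crit}$ by $\delta_{LP}(R_2)=\omega_1$. Burnashev's theorem
\cite[Theorem 1]{Bur15} states that, for all $p$,
\begin{equation}\label{old}
E(R,p)=E_{\rm r}(R),\ \ R_2\le R\le R_{\rm crit};\qquad
E(R,p)\le E_{\delta_{LP}(R)}(R),\ \ R\le R_2 .
\end{equation}

These results obtain their spectrum estimates by linear programming \cite{Del}.
Call $G(x)=\sum_{u=0}^ng_ux^u$ {\it positive definite} if its {\it dual}
$\widehat G(w)=(1+w)^nG\bigl(\frac{1-w}{1+w}\bigr)$ has nonnegative coefficients.
Delsarte's inequalities say that then, for every code,
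\begin{equation}\label{del}
\sum_{u=0}^n g_u\beta_u\ge G(1).
\end{equation}
If also $G(1)>0$ and $g_u\le0$ for $u\ge\delta n$, a code of distance $\delta n$
has $M\le2^nG(0)/G(1)$. Both bounds of \cite{MRRW} can be obtained in this way
(the second by Rodemich's theorem, see \cite{Barg}). They were improved in 2026
\cite{OAI,AG}, and Salmon \cite{S1,S2} then determined the exponent $R_D(\delta)$
of the best bound of this kind.

We use the following parametrization of $R_D$, which is justified in \S\,5. For
$0\le\lambda<1$ let $\Delta(s)=\sqrt{(1-s)(1-\lambda s)}$ and
\begin{equation}\label{defS}
\begin{gathered}
S(s)=\frac2\pi\int_0^\infty\Bigl(1-\frac{\Delta(s)}{\Delta(-t^2)}\Bigr)\frac{dt}{s+t^2},
\qquad r_\lambda=\frac1{\ln2}\int_0^1\frac{1-S(z^2)}{2(1-z^2)}\,dz,\\
\delta_\lambda=\frac{1-S(0)}2,\qquad
\delta'_\lambda=\frac12-\frac{\sqrt{1-\lambda}}\pi\int_0^\infty\frac{dt}{(1+t^2)\Delta(-t^2)},\\
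R_D(\delta_\lambda)=1-r_\lambda,\qquad R_D(\delta'_\lambda)=r_\lambda .
\end{gathered}
\end{equation}
This is a decreasing homeomorphism of $(0,1/2)$ onto $(0,1)$, and
$R_D(1/2-1/\pi)=1/2$. Its inverse satisfies $\delta_D(R)\le\delta_{LP}(R)$, so
$R_D(\omega_1)\le R_2(p)$.

Our main result passes $R_D(\omega_1)$, the limit of the linear programming method.

\medskip
T h e o r e m \ 1. {\it Let $0<p<1/2$.}

1) {\it There is a rate $R_3(p)<R_D(\omega_1)$ such that}
\begin{equation}\label{main1}
E(R,p)=1-\log(1+2\sqrt{pq})-R,\qquad R_3(p)\le R\le R_{\rm crit}.
\end{equation}

2) {\it For every $0<R<R_D(\omega_1)$,}
\begin{equation}\label{main2}
E(R,p)<1-R-h_2(\delta_D(R))+\delta_D(R)\log\frac1{2\sqrt{pq}} .
\end{equation}

Thus \eqref{old} is strictly improved for every $p$ and every $0<R<R_2(p)$. For
example, if $\omega_1=1/2-1/\pi$, that is $p\approx0.01248$, then
$R_{\rm crit}\approx0.5277$ and $R_2\approx0.5018$, while $R_3<1/2$.

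Theorem 1 rests on a spectrum estimate. It says that a code of rate slightly below
$R_D(\delta)$ still has, in a weighted sense, as many pairs within distance about
$\delta n$ as a random code.

\medskip
T h e o r e m \ 2. {\it For every $\delta_0\in(0,1/2)$ there is $\varepsilon>0$
with the following property. If $\delta_0-\varepsilon\le\delta\le\delta_0$,
$\eta>0$ and $n$ is large enough, then every code with
$M\ge2^{n(R_D(\delta_0)-\varepsilon)}$ satisfies}
\begin{equation}\label{spec}
\sum_{0<u\le(\delta+\eta)n}\beta_u\,b_\delta(u)\ge e^{-\eta n}.
\end{equation}

{\it Remark} 1. Theorem 2 cannot be derived from \eqref{del} alone (Remark 3). The
additional ingredient is Proposition 2: if the spectrum of a code does not
essentially exceed the random one, then it cannot oscillate in $u$ at certain
frequencies. A test polynomial may therefore be large at those frequencies at no cost.

{\it Remark} 2. We do not estimate $R_D(\omega_1)-R_3(p)$, and the value that our
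proof gives is very small. Whether \eqref{main1} holds down to $R_{\rm min}$
remains open. So does the exactness of the expurgated bound, which, if true for all
$p$, would imply that the Gilbert--Varshamov bound is asymptotically tight.

In \S\,2 the error probability is compared with the union sum, and in \S\,3
Theorem 1 is deduced from Theorem 2. The restriction on oscillations is proved in
\S\,4, test polynomials are constructed in \S\,5, and Theorem 2 is proved in
\S\,6. Three analytic proofs are placed in the Appendix.

\sect{\S\;2. Lower bound for $P_e$ and the union sum}

Put $U({\cal C})=\sum_{u>0}B_uZ^u$, and let $W(y|x)$ be the channel transition
probability.

\medskip
P r o p o s i t i o n \ 1. {\it Every code with $M\ge4$ has a subcode ${\cal C}'$
with at least $M/2$ words such that
$$
P_e({\cal C})\ge e^{-o(n)}\min\bigl\{U({\cal C}'),\,2^{-nE_{\rm r}(R_{\rm crit})}\bigr\},
$$
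where $o(n)$ depends only on $n$ and $p$.}

\medskip
We need a one-letter inequality, proved in the Appendix. For $\varrho>0$ let
$$
t(\varrho)=\frac{p+Z\varrho/2}{1+Z\varrho},\qquad
k(\varrho)=\frac{1+Z\varrho}{\varrho}\,D(t(\varrho)\|p).
$$

L e m m a \ 1. $k(\varrho)+k(1/\varrho)\le(\varrho+1/\varrho+2Z)\,D(\tau(\omega_1)\|p)$.

\medskip
P r o o f \ o f \ P r o p o s i t i o n \ 1. We begin with a cleaning step, in the
spirit of \cite{Bur06}. Remove $\lfloor M/2\rfloor$ words one at a time, always
choosing a word with the largest $U_x=\sum_{x'\ne x}Z^{d(x,x')}$ in the current
code. These largest values do not increase and lie in $[Z^n,2^n]$. Hence some
$M/O(n)$ consecutive ones are within a factor 2 of each other. Let ${\cal C}'$ be
the code just before the first of these removals. In it
$\max_xU_x\le O(n)U({\cal C}')$, and $P_e({\cal C})\ge P_e({\cal C}')/2$. From now
on $M$, $U$, $P_e$ refer to ${\cal C}'$.

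Let $a_x(y)=\sqrt{W(y|x)}$ and $a(y)=\sum_xa_x(y)$. Let $x^*=x^*(y)$ be the maximum
likelihood decision, and put $N(y)=a(y)/a_{x^*}(y)$ and $N_0=e^{\sqrt n}$. Consider
the probability distribution
$$
Q(x,x',y)=\frac{a_x(y)a_{x'}(y)}{MU},\qquad x\ne x'.
$$
Given $x,x'$, the bits of $y$ at the positions where $x$ and $x'$ differ are
independent and uniform. So
$Q\{|\ln(a_x/a_{x'})|>n^{4/5}\}\le2e^{-cn^{3/5}}$ with $c=c(p)>0$.

If $N(y)\le N_0$, then
$\sum_{x\ne x'}a_xa_{x'}\le a^2-a_{x^*}^2\le2N_0\sum_{x'\ne x^*}a_{x^*}a_{x'}$.
Split the last sum according to whether $a_{x^*}\le e^{n^{4/5}}a_{x'}$, and use
$MP_e=\sum_y\sum_{x'\ne x^*}a_{x'}^2$. This gives
$$
Q\{N\le N_0\}\le2N_0\bigl(e^{n^{4/5}}P_e/U+2e^{-cn^{3/5}}\bigr).
$$
If $Q\{N\le N_0\}\ge1/2$, we obtain $P_e\ge e^{-o(n)}U$.

Otherwise let $Q'(x,y)$ be the distribution proportional to $\varphi(y)Q(x,y)$,
where $\varphi=\min\{1,N/N_0\}^{n^{-1/4}}$. Then $Q'\le2\varphi Q$. Therefore
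$Q'\{N\le\sqrt{N_0}\}=o(1)$, and hence $Q'\{x=x^*\}=o(1)$. Under
$P(x,y)=W(y|x)/M$ the event $x\ne x^*$ has probability $P_e$, so by data processing
\begin{equation}\label{dp}
(1-o(1))\ln(1/P_e)\le D(Q'\|P)+\ln2 .
\end{equation}
The cleaning gives $Q'(x)\le O(n)/M$. Let $y^i$ be $y$ without its $i$th bit. Since
$W(\cdot|x)$ is a product measure, the chain rule and convexity (Han's inequality) yield
\begin{equation}\label{han}
D(Q'\|P)\le O(\ln n)+\sum_{i=1}^n\EE_{Q'}D\bigl(Q'(y_i|x,y^i)\,\|\,W(y_i|x_i)\bigr).
\end{equation}

Changing $y_i$ changes $N$ by a bounded factor and $\varphi$ by a factor $1+o(1)$.
So, outside a set of $y^i$ of probability $o(1)$, the law of $(x,y_i)$ given $y^i$
is proportional to $a_x(y)a(y)(1+o(1))$, uniformly. Let $\varrho$ be the ratio of
the sums of $\sqrt{W(y^i|x^i)}$ over the codewords with $x_i=1$ and with $x_i=0$.
Up to factors $1+o(1)$, the event $x_i=0$ then has probability
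$(1/\varrho+Z)/(\varrho+1/\varrho+2Z)$, and given any such $x$ the $i$th bit is
flipped with probability $t(\varrho)$. For $x_i=1$ replace $\varrho$ by $1/\varrho$.
By Lemma 1 the conditional mean of the $i$th divergence in \eqref{han} is at most
$D(\tau(\omega_1)\|p)+o(1)$; it is $o(1)$ if $\varrho\in\{0,\infty\}$. For the
exceptional $y^i$ it is at most $\ln(1/p)$. Now \eqref{dp} completes the proof.
$\quad\Box$

\sect{\S\;3. Proof of Theorem 1}

Take $\delta_0,\varepsilon,\delta$ as in Theorem 2, with $\delta\ge\omega_1$, and
let $R_D(\delta_0)-\varepsilon<R\le R_{\rm crit}$. Then $z=\delta/(1-\delta)\ge Z$.
For large $n$, Theorem 2 shows that every code with $M\ge2^{nR-1}$ has
$$
U\ge\Bigl(\frac Zz\Bigr)^{(\delta+\eta)n}\sum_{0<u\le(\delta+\eta)n}B_uz^u
\ge\Bigl(\frac Zz\Bigr)^{(\delta+\eta)n}\frac{Me^{-\eta n}}{2^n(1-\delta)^n}
\ge2^{-n(E_\delta(R)+O(\eta))}.
$$
Since $E_\delta(R)\ge E_{\rm r}(R)\ge E_{\rm r}(R_{\rm crit})$ and $\eta$ is
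arbitrary, Proposition 1 gives $E(R,p)\le E_\delta(R)$.

The choice $\delta=\delta_0=\omega_1$, together with the random coding bound, proves
\eqref{main1} with $R_3=R_D(\omega_1)-\varepsilon/2$. For \eqref{main2} take
$\delta_0=\delta_D(R)>\omega_1$ and
$\delta=\max\{\omega_1,\delta_0-\varepsilon\}<\delta_0$. $\quad\Box$

\sect{\S\;4. Oscillations of the code spectrum}

P r o p o s i t i o n \ 2. {\it Let $0<t_0<t_1<t_2<1/2$ and $R>1-h_2(\tau(t_1))$,
and let $I\subset(0,\pi/2)$ be an open interval. There exist $\theta_0\in I$, $c>0$
and, for all large $n$, a function $\chi:\{0,\dots,n\}\to[0,1]$ with
\begin{equation}\label{chi}
\chi(u)=0\ \ (u<t_0n),\qquad 1-\chi(u)\le e^{-cn}\ \ (t_2n\le u\le(1-t_2)n),
\end{equation}
for which the following holds. Suppose that a code has $M\ge2^{nR}$ and, for some
$\kappa\in[0,c]$,
\begin{equation}\label{noex}
\sum_{u>0}\beta_ub_t(u)\le e^{\kappa n}\qquad\text{for all }t\in[t_0,1/2].
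\end{equation}
Then $X(x)=\sum_u\chi(u)\beta_ux^u$ satisfies}
\begin{equation}\label{Xb}
X(1)\le2(n+1)e^{\kappa n},\qquad
|X(e^{i\theta_0+\zeta})|\le e^{-cn}\ \ (\zeta\in\mathbb C,\ |\zeta|\le c).
\end{equation}

We localize the code as in the Elias--Bassalygo argument. Then we pass to sums of
independent codewords by H\"older's inequality, as in Bourgain's analysis of the
inner product extractor \cite{Bou}. The main point is step 3), which shows that these
sums are well spread. For two sets whose rates add up to more than 1, a related
Fourier estimate is due to Rao and Yehudayoff \cite{RY}.

\medskip
P r o o f. 1) {\it Local measures.} Fix $t\in[t_1,1/2]$, and put $\tau=\tau(t)$ and
$\sigma^2=\tau(1-\tau)=t/2$. No constant below depends on $t$. For
$\mathbf e\in F^n$ let $\xi=\mathbf e-\tau\mathbf 1\in\mathbb R^n$. Put
$\pi(\mathbf e)=\tau^{|\mathbf e|}(1-\tau)^{n-|\mathbf e|}$ if the weight
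$|\mathbf e|$ is at least $(\tau-a_0)n$, and $\pi(\mathbf e)=0$ otherwise. By the
assumption on $R$, we can choose $a_0\in(0,t_1/200)$ so that
\begin{equation}\label{diag}
\beta_0\max\pi\le2^{n(1-R)}\max\pi\le e^{-2a_0n},\qquad t_1e^{-2a_0}\ge t_0 .
\end{equation}
On the support of $\pi$ we have $0.99\sigma^2n\le\|\xi\|^2\le n$.

For $v\in F^n$ let
$\mu_v(\mathbf e)=2^{n/2}M^{-1}\pi(\mathbf e)\,1\{v\oplus\mathbf e\in{\cal C}\}$.
Let $m_v$ be its total mass, and $\nu_v=\mu_v/m_v$ when $m_v>0$. If $f$ is invariant
under simultaneous permutations of the coordinates, counting pairs of codewords gives
\begin{equation}\label{loc}
\sum_{v,\mathbf e,\mathbf e'}\mu_v(\mathbf e)\mu_v(\mathbf e')f(\mathbf e,\mathbf e')
=\sum_{\mathbf e,\mathbf e'}\beta_{d(\mathbf e,\mathbf e')}\pi(\mathbf e)\pi(\mathbf e')f(\mathbf e,\mathbf e').
\end{equation}
The same holds with $\mu_{v\oplus\mathbf 1}(\mathbf e')$ on the left and
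$\beta_{n-d(\mathbf e,\mathbf e')}$ on the right.

Take $f=e^{a\la\xi,\xi'\ra}$ with $0\le a\le a_0$. By \eqref{diag}, the terms with
$\mathbf e=\mathbf e'$ contribute at most 1. In the other terms drop the truncation
of $\pi$. They then sum to $\Theta^n\sum_{u>0}\beta_ub_{t'}(u)$, where
$\Theta\le\exp(0.51\sigma^4a^2)$ is the one-letter exponential moment and $t'$ is
the probability that the two bits differ under the tilted one-letter law. We have
$t'\ge te^{-2a}\ge t_0$. Also $t'\le1/2$, because that law is a positive
semidefinite $2\times2$ matrix. So \eqref{noex} gives
\begin{equation}\label{mom}
\sum_vm_v^2\,\EE_{\nu_v\times\nu_v}e^{a\la\xi,\xi'\ra}\le2e^{(\kappa+0.51\sigma^4a^2)n}.
\end{equation}

2) {\it Regular centres.} Let $j_0=\lceil2/(t_1a_0)\rceil$. Choose an odd prime
$\ell$ so large that $23j_0\ell^{-0.4}\le1/2$ and $I$ contains a multiple $\theta_0$
of $2\pi/\ell$. Put $k=\ell^2$, $c_1=10^{-5}k^{-2}$, and
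$a_j=1/(j\sigma^2)\le a_0$ for $j_0\le j\le k$. Call $v$ {\it regular} if $m_v>0$ and
\begin{equation}\label{reg}
\EE_{\nu_v\times\nu_v}e^{a\la\xi,\xi'\ra}\le e^{(c_1+0.51\sigma^4a^2)n}
\quad\text{for }a\in\{a_{j_0},\dots,a_k,\,a_k/100\}.
\end{equation}
By \eqref{mom},
\begin{equation}\label{mass}
\sum_vm_v^2\le2e^{\kappa n},\qquad\sum_{v\ \rm irregular}m_v^2\le2ke^{(\kappa-c_1)n}.
\end{equation}
All moments $\EE\la\xi,\xi'\ra^j=\|\EE\xi^{\otimes j}\|^2$ are nonnegative, so
\eqref{reg} also holds with $-a$ in place of $a$.

3) {\it Sums are well spread.} Let $v$ be regular. Draw
$\mathbf e_1,\dots,\mathbf e_k$ independently from $\nu_v$, and put
$\Sigma_j=\xi_1+\dots+\xi_j$. For $j_0\le j\le k$ define
$$
A_j=\{\xi:\EE_{\xi'}e^{a_j\la\xi,\xi'\ra}\le e^{0.52n/j^2}\},\qquad
A_j'=\{y:\EE_\xi1_{A_j}(\xi)e^{a_j\la\xi,y\ra}\le e^{0.53n/j}\}.
$$
Call the sample {\it good} if $|\la\xi_i,\xi_j\ra|\le\sigma^2n/(100k)$ for all
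$i\ne j$, and $\xi_j\in A_j$, $\Sigma_j\in A_j'$ for $j_0\le j\le k$. By Markov's
inequality each condition fails with probability at most $2e^{-c_1n}$. For the first
two, use \eqref{reg} with $\pm a_k/100$ and with $a_j$. For the third, note that for
an independent $\xi$
$$
\EE\,1_{A_j}(\xi)e^{a_j\la\xi,\Sigma_j\ra}
=\EE_\xi1_{A_j}(\xi)\bigl(\EE_{\xi'}e^{a_j\la\xi,\xi'\ra}\bigr)^j\le e^{0.52n/j}.
$$

In a good sample $a_j\la\xi_j,\Sigma_j\ra\ge0.98n/j$. But for a fixed $y\in A_j'$,
$$
\nu_v\{\xi\in A_j:\ a_j\la\xi,y\ra\ge0.98n/j\}\le e^{-0.45n/j}.
$$
Fix the value of $\Sigma_k$ and choose $\xi_k,\xi_{k-1},\dots$ in this order. When
$\xi_j$ is chosen, $\Sigma_j$ is already determined. Therefore
$$
\PP\{\Sigma_k=y,\ \text{good}\}\le\prod_{j=j_0}^ke^{-0.45n/j}\le(j_0/k)^{0.45n}.
$$
A good sample also has $\|\Sigma_k\|^2\le2\ell^2n$. A translate of $\ell\mathbb Z^n$
has at most $\bigl(e^2\max_y\sum_{m\in\mathbb Z}e^{-(m-y)^2}\bigr)^n\le23^n$ points
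in this ball. So the integer vector $\mathbf s=\mathbf e_1+\dots+\mathbf e_k$
satisfies, for every $y\in\mathbb Z^n$,
\begin{equation}\label{spread}
\PP\{\mathbf s\equiv y\ ({\rm mod}\ \ell),\ \text{good}\}
\le(23j_0\ell^{-0.9})^n\le2^{-n}\ell^{-n/2}.
\end{equation}

4) {\it A bilinear estimate.} Let $v,v'$ be regular and $|f|,|f'|\le1$. We claim that
\begin{equation}\label{bil}
\Lambda=\bigl|\EE_{\nu_v\times\nu_{v'}}f(\mathbf e)f'(\mathbf e')
e^{\pm i\theta_0d(\mathbf e,\mathbf e')}\bigr|\le e^{-c_2n}
\end{equation}
for a constant $c_2>0$ and large $n$. Since
$d(\mathbf e,\mathbf e')=|\mathbf e|+|\mathbf e'|-2\la\mathbf e,\mathbf e'\ra$, two
applications of H\"older's inequality give
$$
\Lambda^{2k}\le\EE_{\mathbf s,\mathbf s'}\bigl|\EE_{\mathbf e'}e^{2i\theta_0\la\mathbf s-\mathbf s',\mathbf e'\ra}\bigr|,
\qquad
\Lambda^{4k^2}\le\EE\,e^{2i\theta_0\la\mathbf s-\mathbf s',\mathbf t-\mathbf t'\ra}.
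$$
Here $\mathbf s,\mathbf s'$ are $k$-fold sums from $\nu_v$, and
$\mathbf t,\mathbf t'$ are $k$-fold sums from $\nu_{v'}$, all independent. Fix
$\mathbf s',\mathbf t'$. The matrix $(e^{2i\theta_0\la y,y'\ra})$ on
$(\mathbb Z/\ell)^n$ has norm $\ell^{n/2}$. By \eqref{spread}, the good parts of the
laws of $\mathbf s$ and $\mathbf t$ modulo $\ell$ have squared Euclidean norms at
most $2^{-n}\ell^{-n/2}$. Hence $\Lambda^{4k^2}\le2^{-n}+O(e^{-c_1n})$, which proves
\eqref{bil}.

5) {\it The window.} Let
$\tilde b_t(u)=\sum_{d(\mathbf e,\mathbf e')=u}\pi(\mathbf e)\pi(\mathbf e')$. Then
$0\le b_t(u)-\tilde b_t(u)\le2e^{-2a_0^2n}$ by Hoeffding's inequality. Put
$$
\chi_0(u)=(n+1)\int_{t_1}^{1/2}\bigl[\tilde b_t(u)+\tilde b_t(n-u)\bigr]dt,\qquad
\chi(u)=\chi_0(u)1\{u\ge t_0n\}.
$$
Since $(n+1)\int_0^1b_t(u)\,dt=1$, we have $0\le\chi\le1$, and \eqref{chi} holds for
small $c$. The bound on $X(1)$ follows from \eqref{loc}, \eqref{mass} and the
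Cauchy--Schwarz inequality.

Let $x=e^{i\theta_0+\zeta}$. Expanding coordinate by coordinate,
$e^{\pm\zeta d(\mathbf e,\mathbf e')}$ is a combination of the products
$(-1)^{\la y,\mathbf e\ra}(-1)^{\la y,\mathbf e'\ra}$, $y\in F^n$, whose coefficients
have absolute sum at most $e^{|\zeta|n}$. Apply both forms of \eqref{loc}. Use
\eqref{bil} when both centres are regular, and \eqref{mass} with Cauchy--Schwarz
otherwise. We get
$$
\Bigl|\sum_u\chi_0(u)\beta_ux^u\Bigr|\le O(n)\,e^{(\kappa+2|\zeta|)n}\bigl(e^{-c_2n}+e^{-c_1n/2}\bigr).
$$
It remains to discard the terms with $u<t_0n$. By \eqref{diag},
$\chi_0(0)\beta_0\le(n+1)(e^{-2a_0n}+1/M)$. For $0<u<t_0n$,
$$
\chi_0(u)\le(n+1)b_{t_1}(u)\le(n+1)e^{-nD(t_0\|t_1)}b_{t_0}(u),
$$
and \eqref{noex} applies. So \eqref{Xb} holds if $c$ is small enough. $\quad\Box$

\sect{\S\;5. Potentials and test polynomials}

A test polynomial will be described by the limit of $n^{-1}\ln|G|$. A {\it potential}
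is a continuous subharmonic function on $\mathbb C$ with
$V(x)=V(-x)=V(\bar x)=V(1/x)+\ln|x|$. Its dual
$\widehat V(w)=V\bigl(\frac{1-w}{1+w}\bigr)+\ln|1+w|$ is again a potential. We call
$V$ {\it monotone} on a set if, within that set, it is a nonincreasing function of
$|\Im x|$ on every circle $|x|=r$. If no set is named, the whole plane is meant.
Derivatives at 0 and 1 are taken from within $[0,1]$, and
$\Omega=\{|x|<1,\ \Re x>0\}$. The next lemma is proved in the Appendix.

\medskip
L e m m a \ 2. {\it Let $0<R<1$ and $\delta_0=\delta_D(R)$, as given by \eqref{defS}.
There is a potential $H$ with the following properties.}

(a) {\it For real $\theta$ and $y$,
\begin{equation}\label{obst}
H(e^{i\theta})\le(1-R)\ln2,\qquad H(iy)\le\ln|1+iy|,
\end{equation}
with equality for small $|\theta|$ and small $|y|$. The function $H$ is harmonic
outside the set of points at which one of these inequalities is an equality.}

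(b) {\it $H'(1)=\delta_0$, and $(e^H)''<0$ on $[0,1]$.}

(c) {\it There are $t_2\in(\delta_0,1/2)$ with $R>1-h_2(\tau(t_2))$ and an open
interval $I\subset(0,\pi/2)$ such that $H(e^{i\theta})=H(1)$ for $\theta\in I$. The
derivative $r\partial_rH$ extends continuously from $\Omega$ to this arc, and its
values there lie in $(t_2,1/2)$.}

\medskip
L e m m a \ 3. {\it Suppose that a potential $V$ is harmonic in $\Re x>0$, except at
points of the unit circle where it attains its maximum over that circle. Then $V$ is
monotone. In particular, $H$ and $\widehat H$ are monotone.}

\medskip
P r o o f. For $0<h\le\pi/2$ consider $V(xe^{ih})-V(x)$ in the sector
$-h/2<\arg x<(\pi-h)/2$. It is bounded, and it vanishes on both rays by symmetry. It
is nonpositive at the exceptional points and subharmonic elsewhere. So it is
nonpositive. $\quad\Box$

\medskip
We can now see why \eqref{defS} is the limit of linear programming. The value of this
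limit is due to Salmon \cite{S1,S2}, and the corresponding problem for sphere packings
was treated in \cite{OAI}. The short proof is included only to identify our parametrization.

\medskip
P r o p o s i t i o n \ 3. {\it Let $\delta<\delta_D(R)$. There is $c>0$ such that
every positive definite $G$ with $G(1)>0$ and $2^nG(0)/G(1)\le2^{nR}$ satisfies
$|g_u|\le e^{-cn}\|G\|$ for $u\le\delta n$, where $\|G\|=\sum|g_u|$.}

\medskip
P r o o f. Positive definiteness gives $|G(iy)|\le G(0)|1+iy|^n$. So the subharmonic
function $n^{-1}\ln(|G|/\|G\|)+H(1)$ satisfies both inequalities \eqref{obst}. By (a)
and the maximum principle it is at most $H$. Cauchy's estimate and monotonicity give
$|g_u|\le\|G\|e^{n(H(r)-H(1))}r^{-u}$. Take $r<1$ close to 1 and use $H'(1)>\delta$.
$\quad\Box$

\medskip
{\it Remark} 3. The positive coefficients of such a $G$ sum to more than $\|G\|/2$,
so for large $n$ they cannot all have $u\le\delta n$. Thus Delsarte's bound has
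exponent at least the $R_D(\delta)$ of \eqref{defS}. Proposition 4 below, with
$\gamma=0$, gives the reverse inequality. Similarly, if $g_u\le b_\delta(u)$ for all
$u>0$, then \eqref{del} bounds $\sum_{u>0}\beta_ub_\delta(u)$ from below by
$G(1)-2^nG(0)/M$. For $M=2^{nR}$ with $R<R_D(\delta)$, Proposition 3, applied with a
slightly larger $\delta$, shows that this bound is nonpositive or exponentially small.

\medskip
We now relax the first inequality in \eqref{obst}. Take an interval
$[\theta_0-c',\theta_0+c']\subset I$, and let
$\Gamma=\{\pm e^{\pm i\theta}:|\theta-\theta_0|<c'\}$. Let $0\le\varphi\le1$ be a
continuous function on the unit circle, positive exactly on $\Gamma$ and invariant under
$x\mapsto-x$ and $x\mapsto\bar x$. Let $H^*$ be the upper envelope of the subharmonic
functions $f\le\ln^+|x|+O(1)$ with
$$
f(e^{i\theta})\le(1-R)\ln2+\varphi(e^{i\theta}),\qquad f(iy)\le\ln|1+iy| .
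$$
By the maximum principle these two constraints amount to one continuous obstacle on
the Riemann sphere. By standard potential theory \cite{ST}, the envelope is continuous
and subharmonic, satisfies the constraints, and is harmonic wherever neither is an
equality. So $H^*$ is a potential, and $\widehat{H^*}$ is monotone by Lemma 3.

The function $\psi=H^*-H\ge0$ is harmonic in $\Omega$. It vanishes on the circle near
1 and on the imaginary axis near 0. By (c), the radial derivative of $H$ jumps at
$e^{i\theta_0}$. Replacing $H$ by its Poisson integral in a small disc about this point
gives a competitor in the envelope, so $\psi(e^{i\theta_0})>0$. Hence $\psi>0$ in
$\Omega$, and $\psi'(1)<0$ by Hopf's lemma. With $H^+(x)=\ln\max\{|1+x|,|1-x|\}$, put
$$
V=(1-\alpha-\gamma)H+\gamma H^*+\alpha H^+,\qquad
\alpha_\gamma=\frac{\gamma|\psi'(1)|}{1/2-\delta_0},
$$
where $\alpha,\gamma\ge0$ are small. Then
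\begin{equation}\label{Vval}
V(0)=0,\quad V(1)=H(1)+\alpha R\ln2,\quad V'(1)=\delta_0+(\alpha-\alpha_\gamma)(1/2-\delta_0).
\end{equation}
On the unit circle $V\le V(1)+\gamma$, and $V\le V(1)$ off $\Gamma$. Formula
\eqref{Vval} contains the gain: for $\alpha=\alpha_\gamma>0$ the value $V(1)$ has
increased while the slope $V'(1)$ has not.

\medskip
L e m m a \ 4. {\it There are $\gamma_0,y_0>0$ such that the following holds if either
$\gamma=0<\alpha\le\gamma_0$, or $0<\gamma\le\gamma_0$ and
$\alpha_\gamma\le\alpha\le2\alpha_\gamma$.}

(A) {\it On $[0,1]$, $V$ is smooth, $e^V$ is concave and $rV'(r)$ is strictly increasing.}

(B) {\it $\widehat V$ is monotone, and $V$ is monotone on $T=\{|x|\le1,\ |\Im x|\le y_0\}$.}

(C) {\it There is a smooth $d=d(r,\theta)\ge0$, vanishing when $re^{i\theta}\in T$, with
$$
V(re^{i\theta-d})+t_2d<V(r)\qquad\text{for }r\le1,\ |r\sin\theta|\ge y_0 .
$$
For $\gamma=0$ one can take $d\equiv0$.}

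\medskip
P r o o f. By reflection, $H$ and $\psi$ extend harmonically from $\Omega$ to a
neighbourhood of $[0,1]$. So smoothness and concavity follow from Lemma 2(b). The
duals of $H$, $H^*$ and $H^+$ are monotone, the last being $\ln2+\ln^+|w|$.

For $f=H,\psi$ the function $m_f=r\partial_rf-i\partial_\theta f$ is holomorphic. It is
real on $[0,1]$ and on the circle near 1. It is therefore a holomorphic function of
$z=2x/(1+x^2)$ near $0\le z\le1$. Monotonicity of $H$ gives $\Im m_H\ge0$ when
$\Im z>0$ and $\Re z>0$. As $m_H$ is not constant, $dm_H/dz>0$ on $(0,1]$. At $z=0$
this derivative is $H'(0)/2$, which is positive because $e^H$ is concave and
$H(1)>H(0)$. So for small $\alpha,\gamma$ the derivative of
$(1-\alpha)m_H+\gamma m_\psi$ has positive real part in a fixed neighbourhood of
$[0,1]$. Since $H^+$ is monotone and equals $\ln(1+r)$ on $[0,1]$, (A) and (B) follow.

For $\gamma=0$, (C) holds because $H$ is monotone and $H^+(x)<H^+(|x|)$ off the real
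axis. For $\gamma>0$ choose $d$ positive when $r=1$, $e^{i\theta}\in\overline\Gamma$.
Take it so small, and supported so close to this set, that $r\partial_rH>t_2$ between
$re^{i\theta-d}$ and $re^{i\theta}$ whenever $d>0$. Decrease $y_0$ so that $d=0$ on
$T$. On the compact set in (C) consider
${\cal E}_f=f(r)-f(re^{i\theta-d})-t_2d$. We have ${\cal E}_H\ge0$. Equality requires
$d=0$, and also $r=1$, since $dm_H/dz>0$. At such points $e^{i\theta}\notin\Gamma$, so
${\cal E}_{H^*}\ge0$ and ${\cal E}_{H^+}>0$. By compactness,
$$
{\cal E}_V=(1-\alpha-\gamma){\cal E}_H+\gamma\bigl({\cal E}_{H^*}+(\alpha/\gamma){\cal E}_{H^+}\bigr)>0
$$
for small $\gamma$, because $\alpha/\gamma$ stays in a compact subset of $(0,\infty)$.
$\quad\Box$

\medskip
Put $\Phi(s)=\inf_{0<r\le1}[V(r)-s\ln r]$. The next statement is proved in the
Appendix, by the method of Bergweiler and Eremenko \cite{BE} and De Angelis \cite{DA}.
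The linear factor in it goes back to \cite{MRRW}.

\medskip
P r o p o s i t i o n \ 4. {\it Let $V$ be as in Lemma 4, $0<\rho<1$,
$\delta=\rho V'(\rho)$ and $\eta_1>0$. There is an integer $L$ such that, for all large
$n$ divisible by $L$, there are real numbers $f_u=f_{n-u}$, zero for odd $u$, for which
$G(x)=\sum_u(\delta+\eta_1-u/n)f_ux^u$ has the following properties.}

(i) {\it $G(\rho x)$ is positive definite, and $G(\rho)\ge e^{n(V(\rho)-\eta_1)}$.}

(ii) {\it $|G(x)|\le e^{n(V(x)+\eta_1)}$ for $|x|=1$.}

(iii) {\it $f_u>0$ and $|n^{-1}\ln f_u-\Phi(u/n)|\le\eta_1$ for even $u\le t_2n$. If
$\gamma=0$, this holds for all even $u\le n/2$.}

\sect{\S\;6. Proof of Theorem 2}

Let $R=R_D(\delta_0)$, and take $H,t_2,I$ from Lemma 2. Choose
$\delta_0<t_0<t_1<t_2$ and $R'$ with $1-h_2(\tau(t_1))<R'<R$. Proposition 2 at rate
$R'$ provides $\theta_0$, $c$ and $\chi$. Define $\Gamma$ with this $\theta_0$ and some
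$c'\le c/2$.

Suppose that \eqref{spec} fails for arbitrarily large $n$, where $\varepsilon<R-R'$ is
a small number to be fixed last. We may assume $\eta\le\varepsilon$. Passing to the
larger parity class of the code and appending a bounded number of zeros increases each
term of \eqref{spec} by at most a constant factor. So, after halving $\eta$ and doubling
$\varepsilon$, we may also assume that all distances are even and that $n$ is divisible
by the integers $L$ occurring below.

We use two potentials $V$ from Lemma 4, both with $V'(1)>\delta_0$. For each, define
$\rho<1$ by $\rho V'(\rho)=\delta$ and apply Proposition 4 with a small $\eta_1<\eta/4$.
Put $g_u=(\delta+\eta_1-u/n)f_u\rho^u$. By \eqref{del} and (i),
\begin{equation}\label{key}
\sum_ug_u\beta_u\ge e^{n(V(\rho)-\eta_1)}.
\end{equation}
Concavity gives $e^{V(r)}\le e^{V(\rho)}(1-\delta+\delta r/\rho)$. Taking
$r=\rho s(1-\delta)/(\delta(1-s))$, we find
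$\Phi(s)+s\ln\rho\le V(\rho)-D(s\|\delta)$ for $s\le\delta$. For
$\delta\le s\le\delta+\eta_1$ the choice $r=\rho$ gives the same bound up to $\eta_1$.
Thus $0\le g_u\le(n+1)e^{n(V(\rho)+2\eta_1)}b_\delta(u)$ for $u\le(\delta+\eta_1)n$.
Since \eqref{spec} fails,
\begin{equation}\label{low}
\sum_{0<u\le(\delta+\eta_1)n}g_u\beta_u=o\bigl(e^{n(V(\rho)-\eta_1)}\bigr).
\end{equation}
Also, since $V(0)=0$ and $\beta_0=2^n/M$,
\begin{equation}\label{zero}
g_0\beta_0\le e^{n(H(1)+2\varepsilon)}.
\end{equation}

1) {\it The spectrum is not much larger than the random one.} Take $\gamma=0$ and
$\alpha=\varepsilon$. Then $g_u\le0$ for all $u>(\delta+\eta_1)n$. By
\eqref{key}--\eqref{zero}, each of these $u$ has
$|g_u|\beta_u\le2e^{n(H(1)+2\varepsilon)}$. For $s\ge\delta$ we have
$\Phi(s)\ge\Phi(\delta)=V(\rho)-\delta\ln\rho\ge V(\rho)$. Hence
$|g_u|\ge(\eta/2)\rho^ne^{n(V(\rho)-\eta_1)}$ for even $u$ with
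$(\delta+\eta)n<u\le(1-\delta)n$. As $\varepsilon\to0$, we have $\rho\to1$ and
$V(\rho)\to H(1)$, uniformly in $\delta$. So there is $\kappa=\kappa(\varepsilon)>0$,
tending to 0 with $\varepsilon$, such that for large $n$
\begin{equation}\label{flat}
\beta_u\le e^{\kappa n/2},\qquad(\delta+\eta)n<u\le(1-\delta)n .
\end{equation}

This implies \eqref{noex}. Indeed, let $t_0\le t\le1/2$. For $u\le(\delta+\eta)n$ we
have $b_t(u)\le b_\delta(u)$ if $\varepsilon$ is small, so these terms sum to at most 1.
For $u\ge n/2$ we have $\beta_ub_t(u)\le B_u/M$, so these terms also sum to at most 1.
The remaining terms are covered by \eqref{flat}. Hence \eqref{Xb} holds once $\kappa\le c$.

2) {\it The contradiction.} Fix $0<\gamma<\min\{\gamma_0,c/4\}$ and write
$\rho=e^{-\vartheta}$. By \eqref{Vval} and (A), $\vartheta\to0$ as
$\alpha\downarrow\alpha_\gamma$ and $\delta\uparrow\delta_0$. Fix $\alpha$ slightly
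larger than $\alpha_\gamma$, so that $V'(1)<t_0$ and, for all small $\varepsilon$,
$$
0<\vartheta_0\le\vartheta<\min\{c/4,\ \alpha R\ln2\}.
$$
Here $\vartheta_0$ is the value of $\vartheta$ at $\delta=\delta_0$, and it does not
depend on $\varepsilon$. By (A), $V(1)-V(\rho)\le V'(1)\vartheta\le\vartheta/2$. Split
the sum in \eqref{key} by means of $1=(1-\chi)+\chi$.

Consider first the part with $1-\chi$. By \eqref{Vval} and \eqref{zero}, the term $u=0$
is at most
\begin{equation}\label{e1}
\exp\{n[V(\rho)-\tfrac12\alpha R\ln2+2\varepsilon]\}.
\end{equation}
The terms with $0<u\le(\delta+\eta_1)n$ are bounded by \eqref{low}. By (iii), those with
$(\delta+\eta_1)n<u\le t_2n$ or $u\ge(1-t_2)n$ are nonpositive. For the others use
$|g_u|\le\max_{|x|=1}|G(x)|$ together with (ii), \eqref{chi} and \eqref{flat}. Their
sum is at most
\begin{equation}\label{e2}
(n+1)e^{n[V(1)+\gamma+\eta_1+\kappa-c]}\le(n+1)e^{n[V(\rho)-c/2+\eta_1+\kappa]}.
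\end{equation}

The part with $\chi$ equals
$$
\frac1{2\pi}\int_{-\pi}^{\pi}G(e^{i\theta})X(\rho e^{-i\theta})\,d\theta .
$$
The polynomial $X$ is real and even. So \eqref{Xb} gives
$|X(\rho e^{-i\theta})|\le e^{-cn}$ on all four arcs of $\Gamma$, and their contribution
is again at most \eqref{e2}. Off $\Gamma$ we have $V\le V(1)$ and
$|X(\rho e^{-i\theta})|\le\rho^{t_0n}X(1)$. That contribution is at most
\begin{equation}\label{e3}
2(n+1)\exp\{n[V(\rho)-(t_0-V'(1))\vartheta_0+\eta_1+\kappa]\}.
\end{equation}

The positive numbers $\alpha R$, $c$ and $(t_0-V'(1))\vartheta_0$ do not depend on
$\varepsilon$, while $\kappa$ and $\eta_1$ tend to 0 with $\varepsilon$. For small
$\varepsilon$, each of \eqref{e1}--\eqref{e3} is therefore
$o(e^{n(V(\rho)-\eta_1)})$. This contradicts \eqref{key}. $\quad\Box$

\bigskip
\hfill{\large\sl APPENDIX}
\medskip

P r o o f \ o f \ L e m m a \ 1. Put $y=Z\varrho/(1+Z\varrho)$ and
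$f(y)=D(p+y(1/2-p)\|p)$, so that $k=Zf(y)/y$. We have $f(0)=f'(0)=0$, and $f''$ is
positive and decreasing on $[0,1]$. The function $F(\varrho)=\varrho k(\varrho)$ has
$F(0)=0$, and $F''=Z^2f''(y)/(1+Z\varrho)^3$ is decreasing. Hence
$\varrho^3k''(\varrho)=\int_0^\varrho s^2F'''(s)\,ds\le0$, so $k$ is concave. Also
$k/y=Zf(y)/y^2$ is decreasing, which gives $k'(1)\le k(1)/(1+Z)$. Therefore
$$
k(\varrho)+k(1/\varrho)\le2k(1)+k'(1)(\varrho+1/\varrho-2)\le\frac{k(1)}{1+Z}(\varrho+1/\varrho+2Z).
$$
Finally, $t(1)=\tau(\omega_1)$. $\quad\Box$

\medskip
P r o o f \ o f \ L e m m a \ 2. 1) {\it The function $S$.} Let
$J=\{s\ge1:\lambda s\le1\}$. The function $S$ is analytic in $\mathbb C\setminus J$, and
for $s\notin(-\infty,0]$
$$
S(s)=s^{-1/2}-\Delta(s)Y(s),\qquad Y(s)=\frac2\pi\int_0^\infty\frac{dt}{(s+t^2)\Delta(-t^2)} .
$$
Put $a=S(\infty)$. For $\lambda=0$ we have $S=(2/\pi)s^{-1/2}\arcsin\sqrt s$ and $a=0$.
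For $\lambda>0$, $S$ is analytic at infinity, and
$$
0<a=\frac{2\sqrt\lambda}\pi\int_0^\infty\frac{dt}{\Delta(-t^2)}\le\lambda^{1/4},
$$
because $\Delta(-t^2)\ge1+\sqrt\lambda\,t^2$. On the upper side of $J$,
$S=s^{-1/2}+i|\Delta|Y$ with $0<Y\le s^{-1/2}$ and $|\Delta|^2\le s-1$. So $|S|\le1$ and
$\Im S\ge0$ there. By the maximum principle, $|S|<1$ off $J$ and $\Im S>0$ in the upper
half-plane. Thus $S$ increases on the real intervals outside $J$, and
\begin{equation}\label{Sb}
a<S(s)<1\ \ (s<1),\qquad \Re S(s)\ge s^{-1/2}\ \ (s\ge1),
\end{equation}
with equality in the last inequality on $J$.

2) {\it Property} (a). Put $z=(1-x^2)/(1+x^2)$ and
$$
H(x)=\Re\int_0^x\frac{1-S(z^2)}{2x}\,dx,\qquad x\in\overline\Omega .
$$
On the semicircle $z^2\le0$ and $S$ is real. So $H$ is constant there, equal to
$r_\lambda\ln2$. Extend $H$ to $\mathbb C$ by the symmetries of a potential. On the
circle the inner radial derivative is $(1-S)/2$ and the outer one is $(1+S)/2$, which is
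not smaller.

At $x=iy$, $0<y<1$, the point $z^2>1$ is approached from below. By \eqref{Sb},
$y\partial_yH\le(1-1/z)/2=y^2/(1+y^2)$, with equality while $z^2\in J$. This gives the
second inequality in \eqref{obst}, with equality while $z^2\in J$. The normal derivative
of $H$ into $\Omega$ is $|\Delta|Y/(2y)\ge0$ for $z^2\in J$, and 0 otherwise. Hence $H$
is subharmonic, and (a) holds with $R=1-r_\lambda$. Moreover
$$
H'(1)=\delta_\lambda,\qquad H'(0)=\sqrt{1-\lambda}\,Y(1)=1-2\delta'_\lambda<1 .
$$
Duality exchanges the circle and the axis. So $\widehat H-H(1)$ satisfies (a) with
$R=r_\lambda$, and its derivative at 1 is $(1-H'(0))/2=\delta'_\lambda$.

For $\lambda=0$ we have $H(1)=H(i)=\frac12\ln2$, so $r_0=1/2$. Also
$\delta_\lambda=\delta_\lambda'=1/2-1/\pi$ in this case. For $0\le s<1$, \eqref{defS}
shows that $S(s)$ increases continuously and strictly to 1 as $\lambda\uparrow1$. So
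$r_\lambda$ and $\delta_\lambda$ decrease to 0, while $\delta'_\lambda$ increases to
$1/2$. Thus \eqref{defS} defines a homeomorphism as stated. We use $H$ for $R\ge1/2$
and $\widehat H-H(1)$ for $R<1/2$.

3) {\it Property} (b). Let $m(x)=(1-S(z^2))/2$, so that $m=xH'$ on $(0,1]$. Since
$|S|<1$, the function $m/(1-m)$ maps the half-plane $\Re x>0$ holomorphically into
itself. It is invariant under $x\mapsto1/x$, so it is not an automorphism. The
Schwarz--Pick lemma gives $xm'<m(1-m)$ for $x>0$, which means $H''+H'^2<0$ on $(0,1]$.
At 0 we have $H''=-1$, by harmonicity and the equality on the imaginary axis, and
$0<H'<1$. The property passes to the dual, because
$(e^{\widehat H})''(w)=4(1+w)^{-3}(e^H)''\bigl(\frac{1-w}{1+w}\bigr)$.

4) {\it Property} (c). For $R=1/2$ the radial derivative $(1-S)/2$ is less than $1/2$
and tends to $1/2$ as $\theta\to\pi/2$. For $R<1/2$, the radial derivative of
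$\widehat H$ at the point corresponding to $iy$, $z^2\in J$, is
$1/2-(1+y^2)|\Delta|Y/(4y)$. It tends to $1/2$ from below as $z^2\to1/\lambda$. In both
cases any $t_2$ close to $1/2$ will do.

For $R>1/2$ the radial derivative increases along the circle from $\delta_\lambda$ to
$(1-a)/2<1/2$. It suffices to prove $r_\lambda<h_2(\tau)$ for $\tau=(1-\sqrt a)/2$. Let
$$
S_1(z)=\frac{1-\sqrt{(1-z)(1+z-2az)}}z,\qquad J_1=\{z\ge1:(2a-1)z\le1\}.
$$
Since $2a-1\le2\lambda^{1/4}-1\le\sqrt\lambda$, both $S(z^2)$ and $S_1(z)$ are bounded
and analytic in $\{\Re z>0\}\setminus J_1$. On $J_1$ we have
$\Re S_1=1/z\le\Re S(z^2)$, by \eqref{Sb}. At $z=ib$ the square root equals
$\zeta=\sqrt{(1-iab)^2+(1-a)^2b^2}$, and $\Re\zeta\ge1$. So there
$\Re S_1=a/\Re\zeta\le a<S(z^2)$. By the maximum principle $S(z^2)>S_1(z)$ on $(0,1)$.
The variable $j=(1-S_1)/4$ satisfies $x^2=j^2/((\tau-j)(1-\tau-j))$. Integrating by
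parts, we obtain
$$
r_\lambda\ln2<\int_0^12j\,\frac{dx}x
=\int_0^{\tau(1-\tau)}\ln\frac{(\tau-j)(1-\tau-j)}{j^2}\,dj=h_2(\tau)\ln2 .\qquad\Box
$$

For Proposition 4 we need a local form of De Angelis' theorem \cite{DA}.

\medskip
L e m m a \ 5. {\it Let $f,g$ be real polynomials, positive on $[0,r_0]$. Suppose that,
for some $b,y>0$, $|f(\xi)|\le f(|\xi|)e^{-b(|\xi|-\Re\xi)}$ on
$A=\{|\xi|\le r_0,\ |\xi|-\Re\xi\le y\}$. For an integer
$1\le j\le Nr_0f'(r_0)/f(r_0)$ define $r$ by $Nrf'(r)/f(r)=j$. Then for large $N$,
uniformly in $j$,}
$$
\frac1N\le\frac1{2\pi}\int_{re^{i\theta}\in A}g(re^{i\theta})
\Bigl(\frac{f(re^{i\theta})}{f(r)}\Bigr)^Ne^{-ij\theta}\,d\theta\le O(1).
$$

P r o o f. The upper bound is clear. The hypothesis gives
$\sigma^2(r):=(r\partial_r)^2\ln f(r)\ge br$, so $r$ is well defined and $r\asymp j/N$.
It suffices to prove the lower bound along sequences on which $j$ is constant or tends
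to infinity. If $j$ is constant, the arc is eventually the whole circle, and the
expression tends to $g(0)e^{-j}j^j/j!>0$. If $j\to\infty$, the integrand is
$O(e^{-cNr\theta^2})$, and near $\theta=0$ it equals
$g(re^{i\theta})\exp\{-N\sigma^2\theta^2/2+O(Nr|\theta|^3)\}$. By dominated convergence
the expression is asymptotic to $g(r)(2\pi N\sigma^2)^{-1/2}$. $\quad\Box$

\medskip
P r o o f \ o f \ P r o p o s i t i o n \ 4. 1) {\it Clearing the real axis.} Let
$V_0(x)=\frac12\ln|1+x^2|$. For small $y>0$ let
$A_y=\{2|\Im x|<y(1+|x|^2)\}\cup\{\infty\}$. This band is invariant under the symmetries
of a potential and under $x\mapsto(1-x)/(1+x)$. Define $V^\sharp$ by replacing $V-V_0$
in $A_y$ by the harmonic function with the same boundary values. Then $V^\sharp\ge V$ is
a potential, $V^\sharp\to V$ uniformly as $y\to0$, and the operation commutes with duality.

Monotonicity in $A_y$ is preserved. To see this, consider
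$V^\sharp(xe^{ih})-V^\sharp(x)$ on the part of the sector of Lemma 3 where
$xe^{ih}\in A_y$. It is bounded and harmonic, and it vanishes on the two rays. On the
rest of the boundary, $V^\sharp(xe^{ih})=V(xe^{ih})\le V(x)\le V^\sharp(x)$. So it is
nonpositive. The same argument applies to the dual. Hence (B) and (C) hold for
$V^\sharp$ when $y$ is small.

2) {\it A polynomial.} Up to a constant, $V^\sharp=\int\ln|x-\zeta|\,d\mu(\zeta)$. Here
$\mu$ is a probability measure supported outside $A_y$ and invariant under
$\zeta\mapsto-\zeta,\bar\zeta,1/\zeta$. Approximate $\mu$ weakly by uniform measures on
finite invariant multisets outside $A_y$. This gives even palindromic polynomials $P_1$,
positive on $\mathbb R$, for which $v_1=\ln|P_1|/\deg P_1$ tends to $V^\sharp$ in $C^2$
near $[-1,1]$. By upper semicontinuity of the kernel, $v_1\le V^\sharp+o(1)$ uniformly
on the closed unit disc. The same holds for the duals.

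The error $\epsilon=v_1-V^\sharp$ is even in both $\Re x$ and $\Im x$. So
$|\epsilon(x)-\epsilon(|x|)|=o(1)(\Im x)^2$ near $[-1,1]$. On the other hand,
$V_0(x)\le V_0(|x|)-(\Im x)^2/4$ in the disc, and $\widehat V_0-V_0$ is constant. Fix a
small rational $\eta'>0$, and then take a sufficiently accurate $P_1$. A suitable product
$P$ of powers of $P_1$ and $1+x^2$, of degree $L$, has
$v:=L^{-1}\ln|P|=(1-\eta')v_1+\eta'V_0$. For some $b>0$,
\begin{equation}\label{marg}
v(x)\le v(|x|)-b(\Im x)^2\ \ (x\in T),\qquad
\widehat v(w)\le\widehat v(|w|)-b(\Im w)^2\ \ (|w|\le1).
\end{equation}
We can also arrange that (C) holds for $v$ with a positive margin, that
$v\le V+\eta_1/2$ on the disc, and that $|v-V|\le\eta_1/2$ on $[0,1]$. By \eqref{marg},
$v(r)$ is convex in $\ln r$. Uniform approximation therefore also lets us arrange
$\rho v'(\rho)<\delta+\eta_1$.

Apply Lemma 5 to $\widehat P$ as a polynomial in $\xi=w^2$, with $r_0=1$, $g=1$ and the
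whole circle; note that $|\xi|-\Re\xi=2(\Im w)^2$. As $\widehat P$ is palindromic, its
large powers have nonnegative coefficients. Replace $P$ by such a power and $L$ by its
degree. This does not change $v$.

3) {\it Verification.} Let $n=NL$ and $P^N=\sum f_ux^u$. Then $G=P^{N-1}Q$, where
$Q=(\delta+\eta_1)P-xP'/L$ is positive on $[-\rho,\rho]$. Property (ii) and the bound on
$G(\rho)$ follow.

The polynomial $P$ is a nonnegative combination of the $(1-x)^j(1+x)^{L-j}$, and
$1\pm\rho x$ are positive combinations of $1+x$ and $1-x$. So the dual $f$ of $P(\rho x)$
has all its $L+1$ coefficients positive. It therefore satisfies the hypothesis of Lemma 5
on the whole disc of radius 2. The dual $g$ of $Q(\rho x)$ is positive on $[0,\infty)$.
The dual of $G(\rho x)$ is $f^{N-1}g$. Both it and $f$ are palindromic, since $G$ and $P$
are even. In particular $2f'(2)/f(2)>L/2$. For large $N$, Lemma 5 thus shows that the
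coefficients of $f^{N-1}g$ up to degree $n/2$, and hence all of them, are positive. This
proves (i).

For (iii), the case $u=0$ is clear. For even $u>0$ in the stated range choose $r\le1$
with $rv'(r)=u/n$, which is possible because $v'(1)=1/2$. Compute $f_u$ by Cauchy's
formula on the contour $\theta\mapsto re^{i\theta-d(r,\theta)}$. By \eqref{marg} and
Lemma 5 with $\xi=x^2$, the angles with $re^{i\theta}\in T$ contribute $e^{nv(r)}r^{-u}$
times a factor between $1/N$ and $O(1)$. By (C), the other angles contribute
exponentially less. Finally, by convexity $v(r)-(u/n)\ln r$ is the minimum of this
expression over $(0,1]$, so it is within $\eta_1/2$ of $\Phi(u/n)$. $\quad\Box$

\end{document}
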